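# Hunt's hypothesis on the line: counterexamples of unbounded variation and the exact index threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunt's hypothesis (H) says that every semipolar set is polar. Getoor conjectured that it holds for essentially all Lévy processes. Sun recently found counterexamples of bounded variation. We settle the remaining case on the line, a question of Hu and Sun: (H) can fail for a process of unbounded variation, even one with smooth transition densities. We also find the exact threshold. For processes of unbounded variation, the lower and upper Blumenthal–Getoor indices $\alpha,\beta$ force (H) if and only if $\alpha+\beta>2$. Finally, we prove Getoor's conjecture for real Lévy processes with a monotone Lévy density.

## 1. Introduction

Let $X$ be a real Lévy process with $\mathbb E e^{i\xi X_t}=e^{-t\psi(\xi)}$, Gaussian coefficient $\sigma^2$ and Lévy measure $\nu$. Put
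$$a(\xi)=\operatorname{Re}\psi(\xi)=\tfrac12\sigma^2\xi^2+\int(1-\cos\xi x)\,\nu(dx),\qquad A=1+a,\qquad B=|1+\psi|.$$
The process has *bounded variation* if $\sigma=0$ and $\int\min(1,|x|)\,\nu(dx)<\infty$. Such a process is *driftless* if it is the sum of its jumps. We write $|K|$ for the Lebesgue measure of a set $K$, and $\mathbb P_x$ for the law of $x+X$.

Let $T_K=\inf\{t>0:X_t\in K\}$. A nearly Borel set $K$ is *thin* if $\mathbb P_x(T_K=0)=0$ for all $x$, and *polar* if $\mathbb P_x(T_K<\infty)=0$ for all $x$. Subsets of such sets are given the same names. A set is *semipolar* if it is covered by countably many thin sets. Hunt's hypothesis is

**(H)** every semipolar set is polar.

Getoor conjectured that (H) holds for all Lévy processes apart from extremely asymmetric ones such as uniform motion; see [1, p. 70] and [7, 9].

### 1.1 Previous results

**Reduction to two classes.** The work of Kesten [12] and Bretagnolle [3] gives the following (see [8, §2.1]). (H) holds if $\sigma>0$, or if $X$ has unbounded variation and points are not polar. It fails if $X$ has bounded variation and nonzero drift. This leaves the driftless processes of bounded variation, and the processes of unbounded variation for which points are polar.

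**Sufficient conditions.** Assume that $X$ has resolvent densities. Extending theorems of Kanda [11] and Forst [5], Rao [13] proved (H) when
$$|\operatorname{Im}\psi|\le A f(A)\quad\text{for a positive increasing } f \text{ with }\int_1^\infty\frac{ds}{sf(s)}=\infty. \tag{1}$$
Extensions appear in [7, 10]. Hu and Sun [8] proved (H) when $a(\xi)\ge c|\xi|/\log|\xi|$ for large $|\xi|$, with no condition on $\operatorname{Im}\psi$. They also gave a variant with an extra iterated logarithm.

**Counterexamples.** Sun [15] recently settled the first class negatively. He constructed a driftless subordinator that fails (H), as well as examples of bounded variation with smooth Lévy densities. In [16] he treats subordinators between two powers and independent sums.

The second class is the subject of Question 6 in the survey of Hu and Sun [9]:

> Does every one-dimensional Lévy process with $\int\min(1,|x|)\,\nu(dx)=\infty$ satisfy (H)?

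To our knowledge this question has remained open.

### 1.2 New results

The lower and upper indices of $X$ (cf. [2]) are
$$\alpha=\liminf_{|\xi|\to\infty}\frac{\log A(\xi)}{\log|\xi|},\qquad \beta=\limsup_{|\xi|\to\infty}\frac{\log A(\xi)}{\log|\xi|}.$$
Always $0\le\alpha\le\beta\le2$. Unbounded variation is equivalent to $\int_1^\infty a(r)r^{-2}dr=\infty$, so it implies $\beta\ge1$.

**Theorem 1.**

(a) *Every real Lévy process with $\alpha+\beta>2$ satisfies (H).*

(b) *Let $1\le\beta\le2$ and $0\le\alpha\le2-\beta$. There is a real Lévy process with indices $\alpha,\beta$, with $\int\min(1,|x|)\,\nu(dx)=\infty$ and with $C^\infty$ transition densities, that has a compact thin set which is not polar.*

So the question has a negative answer. The examples come from the following construction, which allows arbitrary driftless background noise of bounded variation.

**Theorem 2.** *Let $Y$ be a driftless Lévy process of bounded variation with Lévy measure $\nu_Y$, and put $I(\delta)=\int\min(|x|,\delta)\,\nu_Y(dx)$. Let $v:(0,1]\to[0,\infty)$ satisfy*
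$$v(\delta)\,(I(\delta)+\delta)\to0\qquad(\delta\to0). \tag{2}$$
*Then there are integer powers of two $1>\delta_1>\delta_2>\cdots$ and a summable sequence $d_j\in(0,1]$ with the following property.*

*Put $v_j=v(\delta_j)$. Let $Z^j$ be the compound Poisson process that jumps by $+\delta_j$ at rate $(v_j+d_j)/\delta_j$ and by $-\delta_j$ at rate $v_j/\delta_j$. Take $Y,Z^1,Z^2,\dots$ independent. Then*
$$X=Y+\sum_{j\ge1}Z^j$$
*is a Lévy process with a compact thin set that is not polar. Moreover,*
$$\sum_{i>j}(2v_i+d_i)\delta_i\le\delta_j^2\qquad(j\ge1). \tag{3}$$

The choice $v\equiv1$ is always allowed, and it gives unbounded variation. The choice $v\equiv0$ gives counterexamples of bounded variation, whose existence is due to Sun.

For the positive results, define
$$a_*(r)=\inf_{|\xi|\ge r}a(\xi),\qquad a^*(r)=\sup_{|\xi|\le r}a(\xi),$$
$$V(s)=|\{a<s\}|,\qquad U(s)=\sup\{B(\xi):a(\xi)<s\}.$$
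The functions $U$ and $V$ may be infinite, and we set $1/\infty=0$.

**Theorem 3.** *Suppose that $X$ has resolvent densities. Then (H) holds if*
$$\int_1^\infty\frac{ds}{\min\{U(s),V(s)\}}=\infty. \tag{4}$$
*In particular, (H) holds under either of the conditions*
$$\text{(i)}\ \ \limsup_{r\to\infty}\frac{a_*(r)\,a^*(r)}{r^2}>0,\qquad\qquad \text{(ii)}\ \ \int_1^\infty\frac{a_*(r)}{r^2}\,dr=\infty .$$

The test (4) contains Rao's condition (1), and (ii) contains the growth conditions of [8]. Condition (ii) is the criterion for unbounded variation with $a$ replaced by its monotone minorant. The test also yields Getoor's conjecture for a large natural class.

**Theorem 4.** *Suppose that $\nu(dx)=n(x)\,dx$, where $n(x)+n(-x)$ is nonincreasing on $(0,\infty)$. Then (H) fails if and only if $X$ has bounded variation and nonzero drift.*

This covers, for example, every Lévy process with a self-decomposable law on $\mathbb R$.

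Finally, conditions (i), (ii) and (1) are optimal among processes of unbounded variation.

**Corollary 5.** *For each of the following requirements, some process of unbounded variation with $C^\infty$ transition densities meets it and fails (H).*

(a) *$\limsup_{r\to\infty} a_*(r)a^*(r)/w(r)>0$, where $w$ is any given positive function with $w(r)=o(r^2)$.*

(b) *$a_*\ge g$ on $[1,\infty)$, where $g\ge0$ is any given nondecreasing function with $\int_1^\infty g(r)r^{-2}dr<\infty$.*

(c) *$|\operatorname{Im}\psi|\le Af(A)$ for all large $|\xi|$, where $f>0$ is any given nondecreasing function with $\int_1^\infty ds/(sf(s))<\infty$.*

### 1.3 The method

The construction draws loosely on the packet picture in Dvorsky's work [4] on unfair $0$–$1$ polynomials. He studies a recurrence with one short step and one long step, and expands its solution in the number of long steps. Each term is a packet produced by the short steps. When the packets are narrow compared with their spacing, two exact conditions on the solution, his "anchors", are governed by a single packet. This pins down their position.

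We arrange a similar separated regime at infinitely many scales at once. At scale $j$, put $W^j=X-Z^1-\dots-Z^j$. Expanding in the long steps gives
$$\operatorname{Law}(X_t)=\sum_{J\in\mathbb Z}\mathbb P(Z^1_t+\dots+Z^j_t=J\delta_j)\,\operatorname{Law}(W^j_t+J\delta_j).$$
While these packets are narrow, $X_t$ modulo $\delta_j$ records the elapsed time. We consider two visits to a Cantor set, and the packets force such visits to be very close in time. This one fact gives both thinness and non-polarity. We need only concentration of the packets, so none of the estimates of [4] is used. The idea of reading time from position along a sequence of frequencies also appears in Sun's work [16].

## 2. Proof of Theorem 2

### 2.1 Parameters

Let $\varepsilon_j=2^{-j-2}$, so that $\sum_{j\ge1}\varepsilon_j=1/4$. Write
$$\tau_j=\delta_j/d_{j+1},\qquad b_j=(2v_j+d_j)\delta_j .$$
Start with $\delta_0=d_1=\tau_0=b_0=1$. For $j\ge1$ we choose powers of two $\delta_j$ and $d_{j+1}$ such that
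$$(2v_j+1)\,d_{j+1}\le\varepsilon_j^3d_j^2/36, \tag{5}$$
$$I(\delta_j)\le\varepsilon_j^2d_{j+1}/6, \tag{6}$$
$$\tau_j\le\varepsilon_j\tau_{j-1},\qquad \delta_j\le\tfrac12\delta_{j-1},\qquad b_j\le\tfrac12\min(b_{j-1},\delta_{j-1}^2). \tag{7}$$

To see that this is possible, suppose that $\delta_{j-1}$ and $d_j$ have been chosen. Let $d(\delta)$ be the largest power of two not exceeding $\varepsilon_j^3d_j^2/(36(2v(\delta)+1))$. Dominated convergence gives $I(\delta)\to0$. Together with (2), this shows that
$$I(\delta)/d(\delta)\to0,\qquad \delta/d(\delta)\to0,\qquad (2v(\delta)+1)\delta\to0\qquad(\delta\to0).$$
So any sufficiently small power of two $\delta_j$ works, with $d_{j+1}=d(\delta_j)$.

By (5), $d_{j+1}\le d_j/2$. By (7), $\sum_{i>j}b_i\le2b_{j+1}\le\delta_j^2$, which is (3).

The variable $Z^j_t$ has mean $d_jt$ and variance $b_jt$. Both sequences are summable. By Doob's inequality, $\sum_jZ^j$ converges in $L^2$, uniformly on bounded time intervals, to a Lévy process. We take its càdlàg version.

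Since $\delta_i/\delta_j$ is an integer for $i\le j$, the process $W^j=Y+\sum_{i>j}Z^i$ satisfies
$$X_t-W^j_t\in\delta_j\mathbb Z\qquad(t\ge0). \tag{8}$$

### 2.2 The packets are narrow

For $u\ge0$, let $G_j(u)$ be the event that
$$|W^j_{u+t}-W^j_u-d_{j+1}t|\le\varepsilon_jd_{j+1}t\qquad\text{for all }t\in[\tau_{j+1}/2,\ \tau_j].$$
By right continuity, this condition can be tested at countably many $t$. Hence its indicator is jointly measurable in $u$ and the sample point.

**Lemma 6.** *$\mathbb P(G_j(u))\ge1-\varepsilon_j$ for all $j\ge1$ and $u\ge0$.*

*Proof.* By stationarity of increments we may take $u=0$. Put $\eta=\varepsilon_jd_{j+1}/3$ and write
$$W^j_t-d_{j+1}t=t\sum_{i\ge j+2}d_i+M_t+Y_t,\qquad M_t=\sum_{i>j}(Z^i_t-d_it).$$
We bound each of the three terms by $\eta t$.

For the first term, (5) gives $\sum_{i\ge j+2}d_i\le2d_{j+2}\le\eta$.

The martingale $M$ satisfies $\mathbb EM_t^2\le2b_{j+1}t$. Put $T=\tau_{j+1}/2$. Covering $[T,\infty)$ by the intervals $[2^nT,2^{n+1}T]$ and using Doob's inequality gives
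$$\mathbb P(|M_t|>\eta t\text{ for some }t\ge T)\le\sum_{n\ge0}\frac{2b_{j+1}2^{n+1}T}{(\eta2^nT)^2}=\frac{16\,b_{j+1}}{\eta^2\tau_{j+1}}.$$
By (5) at index $j+1$, the right side is
$$\frac{144\,(2v_{j+1}+d_{j+1})\,d_{j+2}}{\varepsilon_j^2d_{j+1}^2}\le\frac{4\varepsilon_{j+1}^3}{\varepsilon_j^2}=\frac{\varepsilon_j}2 .$$

For $Y$, consider the subordinator $S_t=\sum_{s\le t}\min(|\Delta Y_s|,\delta_j)$, which has mean $I(\delta_j)t$. For nonnegative i.i.d. variables $\zeta_i$, the maximal inequality for averages states that
$$\mathbb P\Big(\sup_n\frac{\zeta_1+\dots+\zeta_n}{n}>\lambda\Big)\le\frac{\mathbb E\zeta_1}{\lambda}.$$
Apply it to the increments of $S$ on the grid $2^{-m}\mathbb N$, and let $m\to\infty$. By right continuity and (6),
$$\mathbb P\Big(\sup_{t>0}S_t/t>\eta\Big)\le I(\delta_j)/\eta\le\varepsilon_j/2.$$
Outside this event, $S_{\tau_j}\le\eta\tau_j<\delta_j$. So no jump of $Y$ up to time $\tau_j$ has been truncated. As $Y$ is the sum of its jumps, $|Y_t|\le S_t\le\eta t$ for $t\le\tau_j$. ∎

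### 2.3 The Cantor set

For $j\ge1$ define
$$t_j=(1-2\varepsilon_j)\tau_j,\qquad \ell_j=(1-2\varepsilon_j)\,d_{j+1}\tau_{j+1},\qquad F_j=[0,\ell_j]+\delta_j\mathbb Z.$$
By (7), $t_j$ decreases to $0$, and
$$\frac{\ell_j}{\delta_j}=(1-2\varepsilon_j)\frac{\tau_{j+1}}{\tau_j}<\varepsilon_j. \tag{9}$$
Define the compact sets
$$K_n=[0,\delta_1]\cap F_1\cap\dots\cap F_n,\qquad K=\bigcap_{n\ge1}K_n.$$

The ratio $\ell_j/\delta_{j+1}=(1-2\varepsilon_j)d_{j+1}/d_{j+2}$ is an integer, because $d_{j+1}/d_{j+2}$ is a power of two exceeding $1/\varepsilon_j$. By induction, $K_n$ is therefore a union of cells of the grid $\delta_{n+1}\mathbb Z$, up to finitely many points. The set $F_{n+1}$ occupies the fraction $\ell_{n+1}/\delta_{n+1}$ of each cell. Hence $|K_n|=\delta_1\prod_{j\le n}\ell_j/\delta_j$.

By (9) this product telescopes. Since $\delta_1/\tau_1=d_2$ and $\prod_j(1-2\varepsilon_j)\ge1/2$, we obtain
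$$\tfrac12d_2\,\tau_{n+1}\le|K_n|\le d_2\,\tau_{n+1}. \tag{10}$$
In particular, $|K|=0$.

**Lemma 7 (two visits).** *Suppose that $G_j(u)$ occurs and $t\in[t_{j+1},t_j]$. Then there is no $x\in\mathbb R$ for which both $x+X_u$ and $x+X_{u+t}$ lie in $F_j$.*

*Proof.* We have $[t_{j+1},t_j]\subset[\tau_{j+1}/2,\tau_j]$ and $t_{j+1}=(1-\varepsilon_j)\tau_{j+1}$. Thus $\Delta=W^j_{u+t}-W^j_u$ satisfies
$$\Delta\ge(1-\varepsilon_j)^2d_{j+1}\tau_{j+1}>\ell_j.$$
Using (9), it also satisfies
$$\Delta\le(1+\varepsilon_j)(1-2\varepsilon_j)\delta_j<(1-\varepsilon_j)\delta_j<\delta_j-\ell_j.$$
By (8), $X_{u+t}-X_u$ lies outside $[-\ell_j,\ell_j]+\delta_j\mathbb Z=F_j-F_j$. ∎

### 2.4 The set $K$ is thin

If $x\notin K$, then $\mathbb P_x(T_K=0)=0$, because $K$ is closed and the paths are right continuous.

Let $x\in K$. By Lemma 6 and the Borel–Cantelli lemma, almost surely there is $J$ such that $G_j(0)$ occurs for all $j\ge J$. The intervals $[t_{j+1},t_j]$ with $j\ge J$ cover $(0,t_J]$. By Lemma 7, $x+X_t\notin K$ for $0<t\le t_J$. So again $\mathbb P_x(T_K=0)=0$.

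### 2.5 The set $K$ is not polar

Let $R$ be the closure of $\{X_u:1\le u\le1+t_1\}$. It is compact. Let
$$\Gamma=\{u\in[1,1+t_1]:G_j(u)\text{ occurs for all }j\ge1\}.$$
Lemma 6 and Fubini's theorem give $\mathbb E|\Gamma|\ge\frac34t_1$.

Fix a sample path. For $x\in\mathbb R$ put
$$\Gamma_{n,x}=\{u\in\Gamma:x+X_u\in K_n\}.$$
By Lemma 7 for $j=1,\dots,n$, no two points of $\Gamma_{n,x}$ have their distance in $[t_{n+1},t_1]$. So $\Gamma_{n,x}$ has diameter at most $t_{n+1}\le\tau_{n+1}$. Also, $\Gamma_{n,x}$ is empty unless $x\in K_n-R$. Therefore
$$|K_n|\,|\Gamma|=\int_{\mathbb R}|\Gamma_{n,x}|\,dx\le\tau_{n+1}\,|K_n-R|.$$
By (10), $|K_n-R|\ge\frac12d_2|\Gamma|$ for every $n$. By compactness, the sets $K_n-R$ decrease to $K-R$. Hence
$$\int_{\mathbb R}\mathbb P\big((x+R)\cap K\ne\emptyset\big)\,dx=\mathbb E|K-R|\ge\tfrac38d_2t_1>0.$$
The event here is jointly measurable in $x$ and the path, since the distance from $x+R$ to $K$ is an infimum over countably many times.

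A point of $R$ that is not a value of the path on $[1,1+t_1]$ is a left limit $X_{u-}$ at one of the countably many jump times. Since $|K|=0$, for each path only a null set of $x$ has $x+X_{u-}\in K$ at some jump time. By Fubini's theorem, there is therefore an $x$ with
$$\mathbb P\big(x+X_u\in K\text{ for some }u\in[1,1+t_1]\big)>0.$$
So $K$ is not polar, and Theorem 2 is proved. ∎

## 3. Proof of Theorem 3

We use the following criterion, due to Rao [13] and Hu, Sun and Zhang [10]. It is stated in this form in [7, §2.1 and Proposition 2.2].

**Energy criterion.** *Suppose that $X$ has resolvent densities. For every finite measure $\mu$ with $\int AB^{-2}|\hat\mu|^2d\xi<\infty$, the function*
$$c_\mu(\lambda)=\int\frac{\lambda}{\lambda^2+B^2}\,|\hat\mu|^2\,d\xi$$
*has a finite limit as $\lambda\to\infty$. Hypothesis (H) holds if and only if this limit is zero for every such $\mu$.*

**The test (4).** The argument is a variant of Rao's. Suppose that (H) fails. Then there are a probability measure $\mu$ and constants $c,C>0$ and $\lambda_0\ge1$ such that, with $m(d\xi)=|\hat\mu(\xi)|^2d\xi$,
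$$\int AB^{-2}\,dm<\infty,\qquad c\le c_\mu(\lambda)\le C\quad(\lambda\ge\lambda_0).$$
Put $D_s=\{a<s\}$ and $Q=\min(U,V)$. The function $Q$ is positive and nondecreasing. We must show that $\int_1^\infty ds/Q(s)<\infty$, so we may assume $Q(1)<\infty$.

Since $|\hat\mu|\le1$, we have $m(D_s)\le V(s)$. If $U(s)<\infty$, take $\lambda=\lambda_0U(s)\ge\lambda_0$. Then $B\le\lambda$ on $D_s$, so $m(D_s)/(2\lambda)\le c_\mu(\lambda)\le C$. Thus, for a constant $C_1$,
$$m(D_s)\le C_1Q(s).$$

Choose $C_2\ge2C_1/c$ with $C_2Q(1)\ge\lambda_0$. For $s\ge1$ with $Q(s)<\infty$, take $\lambda=C_2Q(s)$. Then
$$c\le c_\mu(\lambda)\le\frac{m(D_s)}\lambda+\lambda\int_{\{a\ge s\}}B^{-2}dm\le\frac c2+C_2Q(s)\int_{\{a\ge s\}}B^{-2}dm .$$
Rearranging and integrating in $s$ gives
$$\frac{c}{2C_2}\int_1^\infty\frac{ds}{Q(s)}\le\int_0^\infty\!\!\int_{\{a\ge s\}}B^{-2}\,dm\,ds=\int aB^{-2}\,dm<\infty .$$
This proves the test.

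Since $s/Q(s)\le2\int_{s/2}^s du/Q(u)$, we also obtain:
$$\text{if (H) fails, then }\ U(s)/s\to\infty\ \text{ and }\ V(s)/s\to\infty\quad(s\to\infty). \tag{11}$$

**Condition (i).** We use a level-set argument in the spirit of Halász [6]. The identity
$$2a(\xi)=\sigma^2\xi^2+\int|1-e^{i\xi x}|^2\,\nu(dx)$$
shows that $\sqrt a$ is subadditive. It is also even and continuous.

Let $s=a_*(r)>0$, so that $D_s\subset(-r,r)$. Put $N=\lfloor\frac12\sqrt{a^*(r)/s}\rfloor$. By the intermediate value theorem, there are $\xi_0,\dots,\xi_N\in[0,r]$ with $\sqrt{a(\xi_k)}=2k\sqrt s$.

On $\xi_k+D_s$, subadditivity gives $|\sqrt a-2k\sqrt s|<\sqrt s$. These $N+1$ translates are therefore disjoint, and they lie in $(-r,2r)$. Hence $V(s)\le3r/(N+1)$, and so
$$\frac{V(s)}s\le\frac{6r}{\sqrt{a_*(r)a^*(r)}}\qquad\text{for }s=a_*(r). \tag{12}$$

Under (i), there are $\kappa>0$ and $r_n\to\infty$ with $a_*(r_n)a^*(r_n)\ge\kappa r_n^2$. Then $a_*(r_n)\to\infty$. This is clear if $\sigma>0$, and if $\sigma=0$ it follows from $a^*(r)=o(r^2)$. By (12), $V(s)/s$ is bounded along a sequence tending to infinity. By (11), (H) holds.

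**Condition (ii).** If $a_*(r)\ge s$, then $r\ge V(s)/2$. Therefore
$$\int_1^\infty\frac{a_*(r)}{r^2}\,dr=\int_0^\infty\!\!\int_{\{r\ge1:\ a_*(r)\ge s\}}\frac{dr}{r^2}\,ds\le1+2\int_1^\infty\frac{ds}{V(s)} .$$
So (ii) implies (4). ∎

## 4. Proofs of Theorem 1 and Corollary 5

If $a(\xi)/\log|\xi|\to\infty$, then $|\xi|^ke^{-ta(\xi)}$ is integrable for all $k\ge0$ and $t>0$. By Fourier inversion, $X$ then has $C^\infty$ transition densities, and hence resolvent densities.

*Proof of Theorem 1(a).* Since $\beta\le2$, we have $\alpha>0$, so densities exist. Choose $0<\alpha'<\alpha$ and $0<\beta'<\beta$ with $\alpha'+\beta'>2$. Then $a_*(r)\ge r^{\alpha'}$ for all large $r$, and $a^*(r)\ge r^{\beta'}$ for arbitrarily large $r$. Theorem 3(i) applies. ∎

For the examples, we need background noise with a prescribed lower bound. Write $a_Y$ for the real part of the exponent of $Y$.

**Lemma 8.** *Let $g\ge0$ be nondecreasing on $[1,\infty)$, with $\int_1^\infty g(r)r^{-2}dr<\infty$. There is a driftless subordinator $Y$ such that*
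$$g(|\xi|)\le a_Y(\xi)\le2|\xi|\,I(1/|\xi|)\quad(|\xi|\ge1),\qquad I(\delta)\le2\sum_{n\ge0}g(2^{n+1})\min(\delta,2^{-n}).$$

*Proof.* Let $\nu_Y=\sum_{n\ge0}2g(2^{n+1})\,\pi_n$, where $\pi_n$ is the uniform distribution on $(0,2^{1-n})$. Its first moment is $2\sum_n g(2^{n+1})2^{-n}$, which is finite by the hypothesis on $g$. The bound on $I$ holds because $\pi_n$ has mean $2^{-n}$.

If $2^n\le|\xi|\le2^{n+1}$, put $y=2^{1-n}|\xi|\ge2$. Then
$$a_Y(\xi)\ge2g(2^{n+1})\Big(1-\frac{\sin y}{y}\Big)\ge g(|\xi|).$$
The upper bound on $a_Y$ follows from $1-\cos y\le2\min(|y|,1)$. ∎

For the process of Theorem 2 we have $a=a_Y+a_Z$, where
$$a_Z(\xi)=\sum_{i\ge1}\frac{2v_i+d_i}{\delta_i}\,(1-\cos\delta_i\xi).$$
We will use the two estimates
$$a_Z(\pi/\delta_j)\ge4v_j/\delta_j,\qquad a_Z(2\pi/\delta_j)\le2\pi^2. \tag{13}$$
The first comes from the term $i=j$. In the second, the terms $i\le j$ vanish, and the others are bounded using $1-\cos y\le y^2/2$ and (3).

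Also, if $v\ge1$, then $\int\min(1,|x|)\,\nu(dx)\ge\sum_j2v_j=\infty$. This will be the case in all the examples below.

*Proof of Theorem 1(b).* Take $Y$ from Lemma 8 with
$$g(r)=r^\alpha\log^2(er)\ \text{ if }\alpha<1,\qquad g(r)=r/\log^2(e^2r)\ \text{ if }\alpha=1.$$
Put
$$v(\delta)=1+\delta^{1-\beta}\log^{-4}(e/\delta).$$
If $\alpha<1$, Lemma 8 gives $I(\delta)=O(\delta^{1-\alpha}\log^3(e/\delta))$. Then (2) holds because $\alpha+\beta\le2$. If $\alpha=1$, then $\beta=1$ and $v$ is bounded, so (2) holds again. In both cases Lemma 8 gives $a_Y(\xi)=|\xi|^{\alpha+o(1)}$.

Let $X$ be the process of Theorem 2. It has a compact thin set that is not polar. It has smooth densities because $a(\xi)\ge g(|\xi|)$. It remains to compute its indices.

The lower index is at least $\alpha$ because $a\ge a_Y$. It is at most $\alpha$ by the second estimate in (13).

The upper index is at least $\beta$ by the first estimate in (13). This settles the case $\beta=2$. If $\beta<\gamma\le2$, use $1-\cos y\le2|y|^\gamma$ and $2v_i+d_i\le5\delta_i^{1-\beta}$ to get
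$$a_Z(\xi)\le10\,|\xi|^\gamma\sum_i\delta_i^{\gamma-\beta}=O(|\xi|^\gamma).$$
Since $\alpha\le\beta$, the upper index equals $\beta$. ∎

*Proof of Corollary 5.* (a) Let $Y$ be symmetric stable with $a_Y(\xi)=|\xi|^{1/2}$, so that $I(\delta)=O(\delta^{1/2})$. The function $v(\delta)=1+\delta^{3/2}w(\pi/\delta)$ satisfies (2). At $r_j=\pi/\delta_j$, (13) gives
$$a_*(r_j)\,a^*(r_j)\ge r_j^{1/2}\cdot4v_j/\delta_j\ge w(r_j).$$

(b) Apply Lemma 8 to $g(r)+\sqrt r$, and then apply Theorem 2 with $v\equiv1$.

(c) Put $g(r)=\inf\{s\ge1:sf(s)\ge r\}$. This function is finite and nondecreasing. If $g(r)>s\ge1$, then $r>sf(s)$. Hence
$$\int_1^\infty\frac{g(r)}{r^2}\,dr\le1+\int_1^\infty\frac{ds}{sf(s)}<\infty.$$
Take the process constructed in (b). For $|\xi|\ge1$ we have $A(\xi)>g(|\xi|)$, and so $Af(A)\ge|\xi|$. On the other hand, dominated convergence gives
$$\operatorname{Im}\psi(\xi)=-\int\sin(\xi x)\,\nu_Y(dx)-\sum_j\frac{d_j}{\delta_j}\sin(\delta_j\xi)=o(|\xi|).\qquad∎$$

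## 5. Proof of Theorem 4

If $X$ has bounded variation and nonzero drift, then points are semipolar and not polar [3, 12], so (H) fails.

If $X$ is a driftless compound Poisson process, or is constant, it stays at its starting point for a positive time. Then only the empty set is thin, and (H) holds.

In all remaining cases, either $\sigma>0$, or $\nu$ is infinite and absolutely continuous. So $X_t$ has a density for every $t>0$ [14, Theorem 27.7], and Theorem 3 applies.

Put $H(r)=\int\min(1,r^2x^2)\,\nu(dx)$, a nondecreasing function. There is an absolute constant $c_0>0$ such that, for all $y>0$ and $\xi\ne0$,
$$\int_0^y(1-\cos\xi x)\,dx=y\Big(1-\frac{\sin\xi y}{\xi y}\Big)\ge c_0\,y\min(1,\xi^2y^2)\ge c_0\int_0^y\min(1,\xi^2x^2)\,dx.$$
The nonincreasing function $n(x)+n(-x)$ is, almost everywhere, a mixture of indicators of intervals $(0,y)$. Integrating the last inequality over this mixture gives $a(\xi)\ge\frac12\sigma^2\xi^2+c_0H(|\xi|)$. Hence
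$$a_*(r)\ge\tfrac12\sigma^2r^2+c_0H(r). \tag{14}$$

**Unbounded variation.** By Fubini's theorem, $\int_1^\infty H(r)r^{-2}dr\ge\int\min(1,|x|)\,\nu(dx)$. So (14) gives condition (ii) of Theorem 3, and (H) holds.

**Bounded variation, zero drift and infinite $\nu$.** Define
$$\Phi(r)=\int(1-e^{-r|x|})\,\nu(dx),\qquad h(r)=\Phi(r)-r\Phi'(r)=\int\big(1-(1+r|x|)e^{-r|x|}\big)\,\nu(dx).$$
Both functions are smooth on $(0,\infty)$, strictly increasing and unbounded. Also $0<h<\Phi$ and $h\le H$. Dominated convergence gives
$$\Phi(r)/r\to0\qquad(r\to\infty). \tag{15}$$

As there is no drift, $|\psi(\xi)|\le\int\min(2,|\xi x|)\,\nu(dx)\le4\Phi(|\xi|)$. By (14), $a(\xi)<c_0h(r)$ implies $|\xi|<r$. Hence
$$U(c_0h(r))\le1+4\Phi(r).$$

Suppose that (H) fails, and put $\theta=h/\Phi\in(0,1)$. Substituting $s=c_0h(r)$ in Theorem 3 and in (11) gives
$$\int_1^\infty\frac{h'(r)}{\Phi(r)}\,dr<\infty,\qquad \theta(r)\to0.$$
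Since $r\Phi'/\Phi=1-\theta$, we have
$$\theta'=\frac{h'}{\Phi}-\frac{\theta(1-\theta)}r .$$
As $\theta$ is bounded, it follows that $\int_1^\infty\theta(1-\theta)\,dr/r<\infty$. As $\theta\to0$, also $\int_1^\infty\theta\,dr/r<\infty$.

But the derivative of $\log(\Phi(r)/r)$ is $-\theta(r)/r$. So $\Phi(r)/r$ has a positive limit, which contradicts (15). Thus (H) holds. ∎
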